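\documentclass[12pt,reqno]{amsart}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\sm}{\setminus}
\newcommand{\wt}{\widetilde}
\newcommand{\ep}{\varepsilon}
\newcommand{\xcal}{\mathcal{X}}
\newcommand{\ycal}{\mathcal{Y}}
\newcommand{\pcal}{\mathcal{P}}
\newcommand{\scal}{\mathcal{S}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\phi}{\varphi}

\newtheorem{theo}{{\sc Theorem}}
\newtheorem{cor}[theo]{{\sc Corollary}}
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}
\newenvironment{rem}{\medskip\noindent{\it Remark:\/} }{\medskip}

\title[Compact singularities and algebraic dimension]{Compact singularities of meromorphic mappings and the algebraic dimension of the target}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
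Let $f$ be a meromorphic map from the complement of a compact set in a Stein $n$-fold to a compact complex manifold $X$ of any dimension, and let $d=\dim X-a(X)$. If $d<n$, we show that $f$ extends outside an analytic set of dimension less than $d$. If $d=n$, it extends outside a pluripolar set. This is unconditional for $n=2$, and for $n\ge3$ it is proved under a condition on the closed holomorphic $1$-forms of the fibers of the algebraic reduction. For every $n\ge 2$ we construct a compact $(n+1)$-fold for which extension fails on an open set.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $M$ is a connected Stein manifold of dimension $n\ge2$, and $K\subset M$ is a compact set with connected complement. The theorems of Hartogs and Levi say the following.
\begin{quote}
{\it Every holomorphic (respectively meromorphic) function on $M\sm K$ is the restriction of a holomorphic (respectively meromorphic) function on $M$.}
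\end{quote}

The corresponding problem for maps into a complex manifold $X$ was taken up by Griffiths \cite{Gr} and Shiffman \cite{Sh}. For compact $X$, the known answers are of two kinds. Those of the first kind require a special metric. Ivashkovich proved that meromorphic maps extend when $X$ is K\"ahler \cite{Iv-1}, and extend outside a small set when $X$ is pluriclosed \cite{Iv-3}. Those of the second kind require $X$ to have small dimension. Maps extend if $\dim X<n$, by work of Stein \cite{St} and Chazal \cite{Ch}. They extend outside a finite set if $\dim X=n=2$, by \cite{Iv-3}, or if $\dim X=n=3$, by Ivashkovich and Shiffman \cite{IS}. On the other hand, Kato \cite{Ka-2} found a map from a spherical shell in $\C^2$ to a compact threefold whose natural boundary is a whole sphere. Recent results for arbitrary targets, such as \cite{Ne}, assume a volume bound on the map.

The purpose of this paper is to show that only the non-algebraic part of $X$ needs to be small. Let $a(X)$ be the transcendence degree of the field of meromorphic functions of $X$, and put
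$$d(X)=\dim X-a(X).$$
After a modification, $X$ maps holomorphically, with connected fibers, onto a projective manifold of dimension $a(X)$. This map is the {\it algebraic reduction} \cite[\S3]{Ue}. Its general fiber has dimension $d(X)$.

For a compact complex manifold $F$, let $\pcal(F)\subset H^1(F,\R)$ be the space of classes of real parts of closed holomorphic $1$-forms. A smooth family $\{F_y\}$ {\it satisfies} (P) if the subspace $\pcal(F_y)$ is locally independent of $y$. An algebraic reduction satisfies (P) if it does so over the complement of some proper analytic set.

This condition is automatic when the general fiber is a surface, is K\"ahler, or has $b_1\le2$ (see \S1). It also holds when the family is locally trivial.

We call a closed set {\it thin} if it is (locally) pluripolar and has Hausdorff dimension zero.

\begin{theo}\label{main}
Let $X$ be a compact connected complex manifold and let $f:M\sm K\to X$ be a meromorphic map.
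\begin{enumerate}
\item[a)] If $d(X)<n$, there is an analytic set $D\subset M$ with $\dim D<d(X)$ such that $f$ extends meromorphically to $M\sm(K\cap D)$.
\item[b)] Let $d(X)=n$. If $n\ge3$, assume that the image of $f$ lies in no proper analytic subset of $X$ and that the algebraic reduction of $X$ satisfies {\rm (P)}. Then $f$ extends meromorphically to $M\sm S$, where $S\subset K$ is compact and pluripolar. Outside a proper analytic subset of $M$, the set $S$ is thin.
\end{enumerate}
\end{theo}

Thus $d(X)=0$ gives Levi's theorem, and $d(X)=1$ leaves finitely many singular points. Already for $d(X)\le3$ the singular set can be a Cantor set (\S3). We have not been able to remove (P) when $d(X)=n\ge3$. On the other hand, the bound $d(X)\le n$ cannot be relaxed in any dimension:

\begin{theo}\label{example}
For every $n\ge2$ there exist a compact complex manifold $X$ of dimension $n+1$, a polynomially convex compact set $K\subset\C^n$ with nonempty interior, and a holomorphic map $f:\C^n\sm K\to X$ which has no meromorphic extension to any domain containing $\C^n\sm K$ and an interior point of $K$.
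\end{theo}

Theorem \ref{main}(b) is a consequence of an equidimensional extension theorem in which the target varies with the point of the source.

\begin{theo}\label{family}
Let $D$ be a proper analytic subset of $M$, possibly empty, and let $\xcal\to M\sm D$ be a smooth family of compact complex $n$-folds satisfying {\rm (P)}. Then every meromorphic section over $M\sm(K\cup D)$ extends meromorphically to the complement of a thin subset of $M\sm D$.
\end{theo}

For K\"ahler fibers, Ivashkovich proved that sections extend everywhere \cite[Theorem 2]{Iv-4}, answering a question of Ohsawa. The closest earlier result involving the algebraic dimension is due to Kato \cite{Ka-3}. He showed that a domain in $\PP^3$ which contains a line and covers a compact threefold with $a>0$ is dense. Theorem \ref{main} covers all threefolds with $a>0$:

\begin{cor}
If $a(X)\ge\dim X-2$, then every meromorphic map $M\sm K\to X$ extends meromorphically outside a compact pluripolar set. In particular, this holds for every compact threefold with a nonconstant meromorphic function.
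\end{cor}

As in \cite{Iv-3,IS}, we cut the source by parallel hyperplanes and estimate the volumes of the images of the slices. In those papers a $dd^c$-closed form on the target makes the volume harmonic up to a smooth term. Here we have such a form only along the fibers, and an error term of the first order appears. The new step is to average the solutions of a planar obstacle problem over the direction of the hyperplanes. The averaging produces enough convexity to absorb the error.

\section{Reductions}

We write $d^c=i(\bar\partial-\partial)$ and abbreviate plurisubharmonic to psh. Strictly psh functions are assumed to be smooth.

Let $\pi:\ycal\to N$ be a holomorphic submersion of complex manifolds, with $\dim N=n$. Let $\xcal\subset\ycal$ be an analytic subset on which $\pi$ is proper, and write $\xcal_p=\xcal\cap\pi^{-1}(p)$. We say that $p\in N$ is {\it admissible} if, over some neighborhood of $p$, the manifold $\ycal$ carries a Hermitian form $\omega$ with one of the following properties:
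\begin{enumerate}
\item[(I)] $dd^c\omega^{n-1}$ is strictly negative on every complex $n$-plane tangent to $\ycal$ at a point of $\xcal_p$;
\item[(II)] there is a closed real form $\Theta$ such that $d^c\omega^{n-1}-\Theta$ restricts to zero on every fiber of $\pi$.
\end{enumerate}
Theorems \ref{main} and \ref{family} will be deduced from the following local statement.

\begin{prop}\label{local}
Let $p$ be admissible, and let $\phi$ be strictly psh near $p$ with $d\phi(p)\ne0$. Let $f$ be a meromorphic section of $\xcal$ defined outside a thin subset of $\{\phi>\phi(p)\}$. Then $f$ extends meromorphically to the complement of a thin set in a neighborhood of $p$. In case {\rm (I)}, it extends to a full neighborhood of $p$.
\end{prop}

The proposition is proved in \S2. We first give two criteria for admissibility. The first is related to a construction of Barlet \cite{Ba}.

\begin{lem}\label{small}
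If $\dim\xcal_p<n$, then {\rm (I)} holds at $p$.
\end{lem}

\begin{proof}
We prove the assertion for every compact analytic set $Z\subset\ycal$ of dimension $<n$, by induction on the dimension, starting from the empty set. Let $\omega$ have the required property along $\operatorname{Sing}Z$.

Use a partition of unity to patch the sums of squared moduli of local generators of the ideal of $Z$ into a smooth function $\rho$. At points of $Z$ we have $\rho=0$, $d\rho=0$, $dd^c\rho\ge0$, and
$$dd^c(e^{-A\rho}\omega^{n-1})=dd^c\omega^{n-1}-A\,dd^c\rho\wedge\omega^{n-1}.$$
At a regular point, the kernel of $dd^c\rho$ is the tangent space of $Z$. Hence $dd^c\rho\wedge\omega^{n-1}$ is strictly positive on all $n$-planes there. By compactness, $e^{-A\rho/(n-1)}\omega$ has the required property for large $A$.
\end{proof}

\begin{lem}\label{gaud}
If $\xcal=\ycal\to N$ is a smooth family of compact $n$-folds satisfying {\rm (P)}, then {\rm (II)} holds at every point.
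\end{lem}

\begin{proof}
Trivialize the family differentiably over a ball centered at $0$, and denote the fibers by $F_x$. By Gauduchon's theorem \cite{Ga}, $F_0$ carries a strictly positive $(n-1,n-1)$-form $\Omega_0$ for which $\Theta_0=d^c\Omega_0$ is closed. Extend $\Omega_0$ to a smooth family of real $(n-1,n-1)$-forms $\Omega_x$ on $F_x$.

On $F_x$ consider the operator
$$P_x(\Psi,\gamma)=d^c\Psi+d\gamma,$$
where $\Psi$ is a real $(n-1,n-1)$-form and $\gamma$ is a real $(2n-2)$-form. Up to signs, its transpose sends a real $1$-form $\xi$ to $((d^c\xi)^{1,1},d\xi)$. The transpose has injective symbol: if $\zeta\neq0$ and $\zeta\wedge\xi=0$, then $\xi$ is a multiple of $\zeta$, and $J\zeta\wedge\zeta$ is a nonzero $(1,1)$-form.

The kernel of the transpose consists of the real parts of closed holomorphic $1$-forms. It maps isomorphically onto $\pcal(F_x)$, because pluriharmonic functions on $F_x$ are locally constant. Thus the operators $P_xP_x^*$ are elliptic with kernels of constant dimension, and their Green operators depend smoothly on $x$ \cite{KS}.

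For $\xi$ in this kernel, $\int d^c\Omega_x\wedge\xi=0$. Also $\int\Theta_0\wedge\xi=0$, since $[\xi]\in\pcal(F_x)=\pcal(F_0)$. We can therefore solve
$$P_x(\Psi_x,\gamma_x)=\Theta_0-d^c\Omega_x$$
smoothly in $x$, with $\Psi_0=0$. For small $x$ the form $\Omega_x+\Psi_x$ is strictly positive. Hence it equals $\omega_x^{n-1}$ for a smooth family of Hermitian forms $\omega_x$ \cite{Mi}. Extend $\omega_x$ to a Hermitian form $\omega$, and $\gamma_x$ to a form $\gamma$, on the total space. Then (II) holds with $\Theta=\Theta_0-d\gamma$.
\end{proof}

\begin{rem}
We check the cases of (P) listed in the introduction. By Grauert's base change theorem, the dimension of the space of closed holomorphic $1$-forms is constant outside a proper analytic subset of the base. There $\pcal(F_y)$ varies continuously, as the preceding proof shows. So it is locally constant if it is always defined over $\mathbb Q$.

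If $F$ is K\"ahler, is a surface with $b_1$ even, or has $b_1\le2$, then $\pcal(F)$ is $0$ or $H^1(F,\R)$. A surface with $b_1\ge3$ odd is elliptic over a curve $C$ of genus $(b_1-1)/2$, and then $\pcal(F)$ is the pull-back of $H^1(C,\R)$; see \cite{BHPV}.
\end{rem}

Next we pass from local to global extension. Suppose that all points of $N$ are admissible. Let $\scal$ be the sheaf of meromorphic sections of $\xcal$ defined outside thin sets, two being identified if they agree outside a thin set. If (I) holds everywhere, let $\scal$ instead be the sheaf of meromorphic sections. Closed pluripolar sets do not disconnect domains, so in either case $\scal$ satisfies the identity principle.

\begin{lem}\label{sweep}
Let $\phi,\psi$ be strictly psh on $N$, let $L=\{\psi\le0\}$, and let $c_*\ge-\infty$. Suppose that $L\cap\{\phi\ge c\}$ is compact for all $c>c_*$, and that the critical points of $\phi$ in $L$ are nondegenerate. If $f$ is a section of $\scal$ near $\{\psi\ge0\}$, then there is a section of $\scal$ on $\{\phi>c_*\}$ which equals $f$ outside $L$.
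\end{lem}

\begin{proof}
Put $U_c=\{\phi>c\}$. A point of $L\cap\{\phi=c\}$ has arbitrarily small neighborhoods whose intersection with $U_c$ is nonempty and connected. At a critical point this follows from the Morse lemma, since the Hessian has at least $n\ge2$ positive directions.

Assume first that $\phi$ has no critical points in $L$. For $c>c_*$, no component of $U_c$ lies in $L$, by the maximum principle. So there is at most one section $f_c$ on $U_c$ which equals $f$ outside $L$, and it exists for large $c$. Let $c$ be the infimum of the values for which it exists. Then $f_c$ exists. Suppose that $c>c_*$.

By Proposition \ref{local}, $f_c$ extends to a unique germ at each $p\in L\cap\{\phi=c\}$. If $\psi(p)=0$, this is the germ of $f$. Indeed, a punctured neighborhood of $p$ in the zero set of the Levi polynomial of $\phi$ lies in $U_c$, and by the maximum principle it contains points where $\psi>0$. We thus obtain a section of $\scal$ over the closed set $\{\phi\ge c\}\cup\{\psi\ge0\}$, and hence over a neighborhood of it. By compactness this neighborhood contains $U_{c'}$ for some $c'<c$, a contradiction.

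The same argument proves the general case, once we know that sections on $\{\phi>\phi(p)\}$ also extend across a nondegenerate critical point $p$. Take $p=0$ and $\phi(0)=0$. On a small ball, and for small $\ep>0$, the function $\phi_0=\phi-\ep|x|^2$ is strictly psh, has injective gradient map, and is positive on a punctured real line $\R v\sm\{0\}$ along which its Hessian is positive. For small $s>0$ put
$$\phi_1(x)=\phi_0(x)-d\phi_0(sv)\cdot x,\qquad \delta=\tfrac12\phi(sv),\qquad \psi_1=\phi-\delta .$$
The only critical point $sv$ of $\phi_1$ lies in $\{\psi_1>0\}$. On $\{\psi_1\le0,\ \phi_1\ge-\delta\}$ we have $\ep|x|^2=O(s)$, so this set is compact.

The first case now gives a section on the neighborhood $\{\phi_1>-\delta\}$ of $0$, which agrees with the given one where $\phi>\delta$. Both $\phi$ and $\phi_1$ are positive on the open ray through $-v$, and this ray reaches $\{\phi>\delta\}$. So the two sections agree along the ray, and hence on $\{\phi>0\}$ near $0$.
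\end{proof}

\begin{lem}\label{global}
Let $N=M\sm D$, where $D$ is a proper analytic subset. Then every section of $\scal$ over $N\sm K$ extends to $N$.
\end{lem}

\begin{proof}
Let $\psi$ be a strictly psh exhaustion of $M$ which is negative on $K$. Let $h\not\equiv0$ be a holomorphic function on $M$ vanishing on $D$. Apply Lemma \ref{sweep} on $\{h\ne0\}$, with $c_*=-\infty$ and with $\phi$ a small Morse perturbation of $\psi+\log|h|$. The resulting section agrees with the given one on the connected set $\{h\neq0\}\sm K$. The sections obtained from different $h$ agree by the identity principle, and the sets $\{h\ne0\}$ cover $N$.
\end{proof}

Theorem \ref{family} follows from Lemmas \ref{gaud} and \ref{global}.

\begin{proof}[Proof of Theorem \ref{main}]
An irreducible subvariety $X'\subset X$ satisfies $d(X')\le d(X)$ \cite[Theorem 3.8]{Ue}. Hence in (a), and in (b) with $n=2$, we may replace $X$ by a desingularization of the smallest analytic set containing the image of $f$. (If $d$ drops below $n$, then (a) implies the conclusion of (b).) In all cases the image is now Zariski dense, so $f$ lifts to any modification of $X$. We may therefore assume that the algebraic reduction $\rho:X\to Y$ is holomorphic. Put $d=d(X)$.

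Let $\Sigma\subset Y$ be a proper analytic set outside which $\rho$ is a smooth family, satisfying (P) if $d=n$. The map $\rho\circ f$ extends to a meromorphic map $g:M\to Y$, by Levi's theorem or by \cite{Iv-1}. Let $M^\circ$ be the set where $g$ is holomorphic with values in $Y\sm\Sigma$. Its complement is a proper analytic set. Consider the smooth family
$$\xcal^\circ=\{(x,z)\in M^\circ\times X:\ g(x)=\rho(z)\}.$$
The graph of $f$ is a meromorphic section of $\xcal^\circ$ over $M^\circ\sm K$. So (b) follows from Theorem \ref{family}.

Now let $d<n$. The closure $\xcal$ of $\xcal^\circ$ in $\ycal=M\times X$ is an irreducible analytic set of dimension $n+d$. The points where its fibers have dimension $\ge n$ form a proper analytic subset of $\xcal$. The image $D\subset M$ of this subset is analytic, and $\dim D+n\le n+d-1$. By Lemmas \ref{small} and \ref{global}, $f$ extends meromorphically to $M\sm D$.
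\end{proof}

\section{Proof of Proposition \ref{local}}

We shall use the following Rothstein-type theorem of Ivashkovich \cite[\S2.5]{Iv-2}. It places no condition on the target.

\begin{lem}\label{roth}
Let $U\subset\C$ and $W_0\subset\subset W\subset\C^k$ be domains, and let $f$ be a meromorphic map from $U\times W_0$ to a complex manifold. Suppose that, for each $t$ in a set $E\subset U$, the restriction $f(t,\cdot)$ is well defined and extends meromorphically to $W$. Then for all $t\in E$ outside a polar set, $f$ extends meromorphically to a neighborhood of $\{t\}\times W$.
\end{lem}

Write $B(r)=\{x\in\C^n:|x|<r\}$, and let $\Delta\subset\C$ be the unit disk. Take the Levi polynomial of $\phi$ as first coordinate and rescale. Then $p=0$, and for small $r$ the section $f$ is defined outside a thin subset of
$$\{x\in B(2r):\ \re x_1+4|x|^2>0\}.$$

Consider any meromorphic section $f$ of $\xcal$ defined on a Riemann domain over $B(r)$, and put $T=f^*\omega^{n-1}$. Where $f$ is holomorphic, define a Hermitian norm on $(1,0)$-covectors and a function $\sigma$ by
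$$2i\,\xi\wedge\bar\xi\wedge T=\|\xi\|^2\,dV,\qquad \sigma^2=\sum_j\|dx_j\|^2 .$$
Here $dV$ is Lebesgue measure, which we omit from integrals. Forms pulled back by $f$ are smooth on a desingularization of the graph. They are therefore locally integrable, and Stokes' formula applies to them.

For $r$ small and every $C^2$ function $\chi\ge0$ with compact support, we claim that
\begin{equation}\label{basic}
\int dd^c\chi\wedge T+c_0\int\chi\,f^*\omega^n\le C_0\int\|\partial\chi\|\,\sigma ,
\end{equation}
where $c_0>0$ and $C_0=0$ in case (I), and $c_0=0$ in case (II). The constants do not depend on $f$ or $r$.

In case (I) this is integration by parts. In case (II) write
$$d^c\omega^{n-1}-\Theta=\re\sum dx_j\wedge\eta_j$$
with smooth forms $\eta_j$. Since $\Theta$ is closed,
$$\int dd^c\chi\wedge T=-\int d\chi\wedge d^cT=-\re\sum_j\int d\chi\wedge dx_j\wedge f^*\eta_j .$$
The forms $f^*\eta_j$ are bounded in the metric $f^*\omega$. Moreover, $\|\xi\|^2dV$ is a constant multiple of $|\xi|^2_{f^*\omega}\,f^*\omega^n$. This proves (\ref{basic}).

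Fix $r\le1/100$ with $40\,C_0r\le1$. Almost every sphere centered at $0$ misses a given thin set. So there are radii $0<r_1<r_2<r_3<r$ such that the given section $f$ is meromorphic near the closure of
$$R=\{r_1<|x|<r_3,\ \re x_1+3|x|^2>0\}.$$
Let $V$ be the Riemann domain over $B(r_3)$ consisting of all germs obtained from $f|_R$ by meromorphic continuation. We regard $R$ as an open subset of $V$, and $f$, $T$, $\sigma$ as defined on $V$.

Fix a smooth function $0\le\theta\le1$ with compact support in $B(r_3)$ and equal to $1$ on $B(r_2)$. Let $\chi\ge0$ be a $C^2$ function on $V$ whose support is compact over $\supp\theta$ and lies in $R$ over $\supp d\theta$. Apply (\ref{basic}) to $\theta\chi$, and use
$$\int d\chi\wedge d^c\theta\wedge T=-\int\chi\,d(d^c\theta\wedge T).$$
Every term containing a derivative of $\theta$ is then bounded by $\sup\chi$ times a fixed integral over $R$. Thus, with $C_1$ independent of $\chi$,
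\begin{equation}\label{cut}
\int\theta\,dd^c\chi\wedge T+c_0\int\theta\chi\,f^*\omega^n\le C_1\sup\chi+C_0\int\theta\,\|\partial\chi\|\,\sigma .
\end{equation}

We now introduce the slices. Put $\tau=r_1^2/3$, and let $Q\subset\C^{n-1}$ be a closed cube centered at $0$ on which $|a|r\le\tau/2$. For $a\in Q$ and $t\in\Delta$, set
$$\ell_a(x)=x_1+a_2x_2+\dots+a_nx_n,\qquad H_{a,t}=\{\ell_a=t\}\cap B(r_3),$$
$$b(t)=\tau+\re t+|t|^2 .$$
If $b(t)>-\tau$ and $x\in H_{a,t}$, then $\re x_1+2|x|^2>-3\tau$. Hence $H_{a,t}\cap\{|x|>r_1\}\subset R$.

Let $W_a$ be the set of those $t$ with $b(t)>-\tau$ for which $H_{a,t}$ has a continuous lift to $V$ extending this inclusion. The lift is unique. The set $\{(a,t):t\in W_a\}$ is open in $Q\times\Delta$, and the lifts depend continuously on $(a,t)$. Put
$$E_a=\{t\in\Delta:b(t)\ge0\}\sm W_a .$$
Empty slices lift trivially, so $E_a\subset\{|t|\le2r\}$. The set $\{(a,t):t\in E_a\}$ is compact.

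For $t\in W_a$ let $\mu_a(t)$ be the integral of $\theta T$ over the inverse image of the lifted slice in the desingularized graph, counted with multiplicities. By the Poincar\'e--Lelong formula, $\mu_a(t)$ is continuous in $(a,t)$. Extend $\mu_a$ to a lower semicontinuous function on $\Delta$ by setting
$$\mu_a(t)=\liminf_{W_a\ni s\to t}\mu_a(s)\in[0,+\infty],$$
with value $+\infty$ off the closure of $W_a$.

\begin{lem}\label{polar}
For every $a$, the set $\{t\in E_a:\mu_a(t)<\infty\}$ is polar.
\end{lem}

\begin{proof}
Let $t$ belong to this set, and take $s_j\to t$ in $W_a$ with $\mu_a(s_j)$ bounded. The graphs of $f$ over $H_{a,s_j}\cap B(r_2)$ have bounded volume. By Bishop's theorem \cite{Bi}, a subsequence converges to an analytic set of pure dimension $n-1$ in $\xcal$, which is proper over $H_{a,t}\cap B(r_2)$. Over the points of $R$ where $f$ is holomorphic, this limit is the graph of $f$. One of its components is therefore the graph of a meromorphic extension of $f|_{H_{a,t}\cap R}$ across $H_{a,t}\cap\overline{B(r_1)}$.

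Now apply Lemma \ref{roth}, locally in $t$, in the coordinates $(\ell_a,x_2,\dots,x_n)$. Since $H_{a,t}\cap R$ is connected, it shows that all these $t$ outside a polar set belong to $W_a$. But none of them does.
\end{proof}

The next lemma is the main point of the proof.

\begin{lem}\label{key}
For almost every $a\in Q$, the set $E_a\cap\{b>0\}$ is polar.
\end{lem}

\begin{proof}
Fix an integer $j\ge4$. The constants $C,c>0$ below do not depend on $j$ or $a$.

\smallskip\noindent{\sl Step 1. The test functions.}
Divide $Q$ into finitely many closed cubes of diameter less than $1/j$. For such a cube $Q'$, let $E'=\bigcup_{a\in Q'}E_a$. Choose a continuous function $0\le\zeta\le1$ which equals $1$ near $E'$ and is supported within distance $1/j$ of $E'$.

Let $w$ be the largest subharmonic function on $\Delta$ with $w\le-\zeta\max(b,0)$. By classical potential theory, $w$ is continuous, $-3\le w\le0$, and $w$ is the Green potential of a measure $\nu=dd^cw$ carried by $\{w=-\zeta b<0\}$. Put
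$$g=\max(b+w,0).$$
This function is continuous and subharmonic, and $0\le g\le3$. It vanishes near $E'$ and on $\{b\le0\}$. So its support lies in $W_a$ for all $a\in Q'$. Moreover,
\begin{equation}\label{lap}
dd^cg\ \ge\ \nu+{\bf 1}_{\{g>0\}}\,dd^c|t|^2 .
\end{equation}
Indeed, the right side is carried by $\{b+w\ge0\}$. Near this set, the subharmonic function $\max(b+w+\ep,0)$ equals $b+w+\ep$. Letting $\ep\to0$ gives (\ref{lap}). In particular, $\nu$ is carried by $\supp g$.

For $a\in Q'$ write $\nu_a=\nu$. Define $g_a$ on $V$ to be $g\circ\ell_a$ on the union of the lifted slices $H_{a,t}$, $t\in W_a$, and zero elsewhere. Then $g_a$ is psh, and $g_a(y)$ is continuous on $Q'\times V$. Let $G$ be the maximum of the $g_a$ over all cubes $Q'$ and all $a\in Q'$. It is continuous and psh. The supports of $g_a$ and $G$ satisfy the conditions required in (\ref{cut}), since the lifts depend continuously on $(a,t)$. When integrating over $a$ we ignore the faces of the cubes.

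\smallskip\noindent{\sl Step 2. We have}
\begin{equation}\label{far}
\int\theta\,G^{3/2}\sigma^2\le C .
\end{equation}
After a convolution we may assume that $G$ is smooth. Then $G^{3/2}$ is $C^2$, because $|dG|^2=O(G)$. Take $\chi=G^{3/2}q$, where $q=24r^2+|x|^2$. We have $24r^2\le q\le25r^2$ and $\|\partial q\|\le r\sigma$.

On $\{G>0\}$ put $\lambda=G^{-1/4}\|\partial G\|$ and $\kappa=G^{3/4}\sigma$. Then
\begin{align*}
dd^c\chi\wedge T&\ge\big(18r^2\lambda^2-3r\lambda\kappa+\kappa^2\big)\,dV,\\
C_0\|\partial\chi\|\,\sigma&\le C_0\big(\tfrac{75}2r^2\lambda\kappa+r\kappa^2\big)\le r\lambda\kappa+\tfrac14\kappa^2 .
\end{align*}
Since $4r\lambda\kappa\le16r^2\lambda^2+\frac14\kappa^2$, inequality (\ref{cut}) gives $\frac12\int\theta\kappa^2\le C_1\sup\chi$. This is (\ref{far}).

\smallskip\noindent{\sl Step 3. For each $a$,}
\begin{equation}\label{one}
\int\mu_a\,d\nu_a+\int_{\{g_a>0\}}\theta\,\|d\ell_a\|^2\le C+C\int\theta\,g_a^{3/4}\sigma^2 .
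\end{equation}
We apply (\ref{cut}) to $\chi=g_a+g_a^{5/4}$. To justify this, regularize $u=g+g^{5/4}$ in the $t$-plane. The regularizations converge locally uniformly and in $W^{1,2}_{\rm loc}$, because $u$ is continuous and subharmonic. As $\mu_a$ is continuous on $W_a$, the first term of (\ref{cut}) tends to the finite number $\int\mu_a\,dd^cu$. The last term converges by the Cauchy--Schwarz inequality.

On $\{g>0\}$ we have $dd^cg^{5/4}\ge\frac5{16}g^{-3/4}dg\wedge d^cg$. Put $\lambda=g_a^{-3/8}\|\partial g_a\|$ on $\{g_a>0\}$, and $\lambda=0$ elsewhere. By (\ref{lap}) and Fubini's theorem,
$$\int\mu_a\,dd^cu\ge\int\mu_a\,d\nu_a+\int_{\{g_a>0\}}\theta\,\|d\ell_a\|^2+\frac5{16}\int\theta\lambda^2 .$$
On the other hand, almost everywhere,
$$C_0\|\partial\chi\|\,\sigma\le C\lambda\,g_a^{3/8}\sigma\le\tfrac5{16}\lambda^2+Cg_a^{3/4}\sigma^2 .$$
The terms containing $\lambda$ cancel, and (\ref{one}) follows.

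\smallskip\noindent{\sl Step 4. Averaging over the directions.}
For every vector $v\in\C^n\sm\{0\}$ and every $s>0$,
\begin{equation}\label{sub}
\operatorname{meas}\{a\in Q:\ |\ell_a(v)|\le s|v|\}\le Cs^2 .
\end{equation}
This is clear if $|(v_2,\dots,v_n)|\ge|v|/2$. Otherwise $|\ell_a(v)|\ge|v|/4$ on $Q$.

It follows that
$$\int_A|\ell_a(v)|^2\,da\ge c\,(\operatorname{meas}A)^2|v|^2$$
for every measurable $A\subset Q$. At a point $y\in V$ where $f$ is holomorphic, we can write $\|\xi\|^2=\sum_i|\xi(v_i)|^2$ with $\sum_i|v_i|^2=\sigma^2$. Let $A(y)=\{a:g_a(y)>0\}$ and $m(y)=\operatorname{meas}A(y)$. Then
$$\int_{A(y)}\|d\ell_a\|^2\,da\ge c\,m^2\sigma^2,\qquad \int_Qg_a^{3/4}\,da\le m\,G^{3/4}\le\ep m^2+\frac{G^{3/2}}{4\ep}.$$

Integrate (\ref{one}) over $Q$ and choose $\ep$ small. The finite quantity $\int\theta m^2\sigma^2$ is absorbed by the left side, and the remaining term is bounded by (\ref{far}). Restoring the index $j$, we obtain
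\begin{equation}\label{bound}
\int_Q\Big(\int\mu_a\,d\nu_a^j\Big)\,da\le C .
\end{equation}

\smallskip\noindent{\sl Step 5. Passage to the limit.}
By (\ref{bound}) and Fatou's lemma, for almost every $a$ the integrals $\int\mu_a\,d\nu_a^j$ are bounded along a subsequence. Fix such an $a$, and let $w^j$ be the potential of $\nu^j_a$.

Suppose that $E_a\cap\{b>0\}$ is not polar. It then carries a probability measure $\alpha$ with bounded Green potential. By the symmetry of the Green function,
$$0<\int b\,d\alpha\le-\int w^j\,d\alpha\le C_\alpha\,\nu_a^j(\Delta).$$
The masses of the $\nu_a^j$ are also bounded above, since $w^j\ge-3$ and the supports lie in a fixed compact set.

A further subsequence therefore converges weakly to a measure $\nu\neq0$, which is carried by $E_a$. The potential of $\nu$ is bounded, so $\nu$ does not charge polar sets. By lower semicontinuity, $\int\mu_a\,d\nu<\infty$. This contradicts Lemma \ref{polar}.
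\end{proof}

We can now finish the proof of Proposition \ref{local}. Let $Q_0\subset Q$ be the set of full measure given by Lemma \ref{key}. On the convex neighborhood
$$O=\{x\in B(r_3):\re x_1>-\tau/2\}$$
of $0$ we have $b\circ\ell_a>0$. For $a\in Q_0$, the lifted slices define a meromorphic section on $O\sm\ell_a^{-1}(E_a)$, which equals $f$ where $|x|>r_1$. By the identity principle, these sections agree with each other, and with $f$ on $\{\re x_1>0\}$. So they extend $f$ to $O\sm S$, where
$$S=O\cap\bigcap_{a\in Q_0}\ell_a^{-1}(E_a)$$
is closed in $O$ and pluripolar.

To see that $S$ is thin we use Kaufman's argument \cite{Kau}. If $S$ had positive Hausdorff dimension, Frostman's lemma would give a probability measure on $S$ with finite logarithmic energy. By (\ref{sub}),
$$\int_Q\log\frac{|v|}{|\ell_a(v)|}\,da\le C\qquad(v\ne0).$$
So the image of this measure under almost every $\ell_a$ would have finite energy. This is impossible, because $\ell_a(S)$ is polar for $a\in Q_0$.

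Finally, suppose that (I) holds, and fix $a\in Q_0$. By Evans' theorem there is a negative subharmonic function $u$ on $\Delta$ which equals $-\infty$ exactly on $E=E_a\cap\{b\ge\tau/2\}$. The subharmonic functions $\max(b-\tau/2+u/j,0)$ have support in $W_a$. Apply (\ref{cut}), with $C_0=0$ and $c_0>0$, to their regularizations composed with $\ell_a$, and let $j\to\infty$. We find that the graph of $f$ over $B'\sm\ell_a^{-1}(E)$ has finite volume, for a small ball $B'$ about $0$.

By the Skoda--El Mir theorem, the current of integration over this graph extends as a closed positive current across the complete pluripolar set $(\ell_a\circ\pi)^{-1}(E)$. By Siu's theorem, the points where its Lelong number is at least $1$ form an analytic set; see \cite[Chapter III]{De} for both results. The component of this set containing the graph is the graph of a meromorphic section over $B'$. \qed

\section{Proof of Theorem \ref{example}}

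We compactify the orbit space of the escaping set of a polynomial automorphism, using Kato's gluing construction \cite{Ka-1}. Such compactifications were obtained for H\'enon maps of $\C^2$ by Dloussky and Oeljeklaus \cite{DO}, and for certain automorphisms of $\C^3$ by Oeljeklaus and Renaud \cite{OR}.

In this section $\|x\|=\max|x_i|$. Define an automorphism of $\C^n\times\C$ by
$$\Phi(x,y)=\big(x_1^2+\tfrac12y,\ x_2^2+\tfrac12x_1,\ \dots,\ x_n^2+\tfrac12x_{n-1},\ \tfrac12x_n\big).$$
Regard it as a birational map $[x:y:t]\mapsto[x':y':t^2]$ of $\PP^{n+1}$, and put
$$A=\{[x:y:t]:\ \|x\|>\max(|y|,2|t|)\}.$$
On $\overline A$ we have
$$\|x'\|\ge\tfrac34\|x\|^2,\qquad |y'|\le\tfrac14\|x\|^2,\qquad 2|t^2|\le\tfrac12\|x\|^2.$$
So $\Phi$ is holomorphic near $\overline A$, and $\Phi(\overline A)\subset A$. Solving successively for $x_n,\dots,x_1,y$ shows that $\Phi^{-1}$ has degree $2^n$, and that its only term of this degree is a multiple of $y^{2^n}$. Its indeterminacy set is therefore $I=\{y=t=0\}$, which lies in $A$.

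Let $\Gamma\subset\PP^{n+1}\times\PP^{n+1}$ be the graph of $\Phi$, with projections $p_1,p_2$. Then $p_1$ is biholomorphic over a neighborhood of $\overline A$, the map $p_2$ is biholomorphic over the complement of $I$, and $p_1^{-1}(\overline A)\subset p_2^{-1}(A)$. The compact set $p_2^{-1}(\overline A)\sm p_1^{-1}(A)$ has two disjoint boundary pieces, $p_1^{-1}(\partial A)$ and $p_2^{-1}(\partial A)$. Gluing their neighborhoods by $p_1^{-1}\circ p_2$ gives a compact reduced complex space of dimension $n+1$. Let $X$ be its desingularization.

Put $A'=A\cap\C^{n+1}$ and $U=\bigcup_{j\ge0}\Phi^{-j}(A')$. On $A'$ we have $\|x\|>2$, and $\Phi$ multiplies $\|x\|$ by at least $3/2$. So every orbit in $U$ meets $A'\sm\Phi(A')$ exactly once. We thus obtain a locally biholomorphic map $q:U\to X$. Its fibers are the orbits, and its image is the complement of an analytic set.

Let $\iota(x)=(x,0)$, and put
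$$K=\C^n\sm\iota^{-1}(U),\qquad f=q\circ\iota:\C^n\sm K\to X .$$
Write $\Phi^j(x,0)=(x^{(j)},y^{(j)})$. If $j$ is the first index with $\|x^{(j)}\|>2$, then $|y^{(j)}|\le1$, so the orbit has entered $A'$. Hence
$$K=\{x:\ \|x^{(j)}\|\le2\ \text{ for all } j\ge0\}.$$
This set is compact and polynomially convex, so its complement is connected. It contains $\{\|x\|\le\frac12\}$, because $\Phi$ maps the closed polydisk of radius $\frac12$ into itself.

Suppose that $f$ extends meromorphically to a domain $N\supset\C^n\sm K$. Let $N'\subset N$ be the set where the extension is holomorphic with values in $q(U)$. It is the complement of a proper analytic set, so it is connected and dense in $N$.

Suppose that $p\in N'\cap\partial K$. Near $p$ we can write $f=q\circ\wt f$ with $\wt f$ holomorphic. By Baire's theorem, for some integer $j$ we have $\wt f=\Phi^j\circ\iota$ on a nonempty open set outside $K$, and hence near $p$. This gives $\iota(p)\in U$, which is false. So $N'$ misses $\partial K$, and hence misses $K$. Therefore $N$ contains no interior point of $K$. \qed

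\begin{rem}
The singular set in Theorem \ref{main} need not be countable. Let a free group generated by high powers of two generic loxodromic elements of $SL_2(\C)$ act on the left on the space $\PP^{2n-1}$ of $2\times n$ matrices. Let $\Lambda\subset\C$ be its limit set. Remove the matrices of rank one whose column space lies in $\Lambda$. The quotient of what remains is one of Nori's compact Schottky manifolds $X$ \cite{No,MO}.

Taking the row space gives a dominant meromorphic map from $X$ to the Grassmannian of $2$-planes in $\C^n$, so $d(X)\le3$. The matrix with rows $(1,0,\dots,0)$ and $(x_1,\dots,x_n)$ defines a holomorphic map $\C^n\sm(\Lambda\times\{0\})\to X$. By the lifting argument above, it extends holomorphically at no point of $\Lambda\times\{0\}$. It does not extend meromorphically either, since a Cantor set cannot be an indeterminacy set.
\end{rem}

\section{Generalizations and open questions}

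The projectivity of the base of the algebraic reduction was used only to extend $\rho\circ f$. By \cite{Iv-1}, a compact K\"ahler base serves equally well. So for maps with Zariski dense image, Theorem \ref{main} holds for any fibration of $X$ over a compact K\"ahler manifold, with $d(X)$ replaced by the dimension of the general fiber.

Proposition \ref{local} places no restriction on the dimension of the fibers. This gives the following more general form of Theorem \ref{family}.

\begin{prop}
Let $\xcal\to M\sm D$ be a smooth family of compact complex manifolds of any dimension. Suppose that, locally on the base, the fibers carry a smooth family of Hermitian forms $\omega_x$ such that $d^c\omega_x^{n-1}$ is closed and its de Rham class is independent of $x$. Then every meromorphic section over $M\sm(K\cup D)$ extends outside a thin subset of $M\sm D$.
\end{prop}

\begin{proof}
In a differentiable trivialization, Hodge theory for a fixed Riemannian metric gives $d^c\omega_x^{n-1}=\Theta_0-d\gamma_x$ with $\gamma_x$ smooth in $x$. So (II) holds, as at the end of the proof of Lemma \ref{gaud}. Now apply Lemma \ref{global}.
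\end{proof}

We conjecture that Theorems \ref{main}(b) and \ref{family} hold without (P). The difficulty is that the class of $d^c\omega_x^{n-1}$, for a Gauduchon form $\omega_x$, annihilates $\pcal(F_x)$. When this subspace moves, there may be no constant choice of the class.

It would also be interesting to know whether the thin set in Theorem \ref{family} is always discrete, as in the theorem of \cite{IS}, and whether $S$ is finite whenever $d(X)\le2$. The second question requires a study of the singular fibers of the algebraic reduction, which our proof of Theorem \ref{main}(b) avoids.

\end{document}
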